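\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=6.5in,textheight=9in,centering]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{discussion}[equation]{Discussion}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\def\vPB{v\mathcal{PB}}
\def\vROU{v\mathcal{ROU}}
\def\vT{v\mathcal{T}}
\def\Ch{\mathit{Ch}}
\def\bbZ{{\mathbb Z}}
\def\bbQ{{\mathbb Q}}
\def\calT{{\mathcal T}}
\def\inn{\operatorname{in}}
\def\out{\operatorname{out}}

\begin{document}

\title{Over then Under Tangles and Factorized Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bar-Natan, Dancso and van der Veen conjectured that distinct reduced virtual Over-then-Under (OU) diagrams represent distinct virtual tangles. We prove this by colouring diagrams with groups that factor as a product of two subgroups. It follows that virtual pure braids embed in virtual string links. The universal colouring, taken with its longitudes, turns out to be a complete invariant of all virtual string links. We also show that factors of OU tangles are OU, that the invertible virtual string links are exactly the virtual pure braids, and that the virtual pure braid groups are residually torsion-free nilpotent.
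\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A tangle diagram is \emph{Over then Under} (OU) if on each strand every over-crossing precedes every under-crossing. Bar-Natan, Dancso and van der Veen~\cite{BDV} use glide moves to bring each virtual pure braid $\beta$ to a reduced OU diagram $\Ch(\beta)$ of the same tangle. Their main theorem, which goes back to Chterental~\cite{Ch}, says that the map $\Ch\colon\vPB_n\to\vROU_n$ from virtual pure braids to reduced OU diagrams is injective but not surjective.

Gliding only controls those Reidemeister moves that stay among the so-called acyclic diagrams. So that theorem does not tell us whether different braids are different as tangles, and it does not apply to tangles with no OU form. We remove both restrictions with a single invariant, a group $G(T)$ that factors as a product of two subgroups (Section~\ref{sec:colour}).

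In Section~\ref{sec:OU} we show that {\bf a virtual tangle has at most one reduced OU diagram}, as conjectured in~\cite[Section~5]{BDV}. Hence virtual pure braids embed in virtual tangles, which answers a question of Audoux, Bellingeri, Meilhan and Wagner~\cite[Question~5.1]{ABMW}.

For braids, nilpotent quotients of the invariant are enough. We deduce in Section~\ref{sec:braids} that {\bf $\vPB_n$ is residually torsion-free nilpotent} for every $n$. This answers a question of Bardakov and Bellingeri~\cite{BB}; the answer was known for $n\leq3$~\cite{BMVW}. In particular, finite type invariants separate virtual pure braids.

In Section~\ref{sec:general} we drop the OU hypothesis, and prove that $G(T)$ with its peripheral elements is a {\bf complete invariant of all virtual tangles}.

Section~\ref{sec:units} locates the OU tangles and the braids among all tangles. Every factor of an OU tangle is OU, and {\bf the invertible virtual tangles are exactly the virtual pure braids}. This determines the image of $\Ch$ and answers another question from~\cite[Section~5]{ABMW}. Section~\ref{sec:comments} has some comments and an account of earlier work.

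Our tangles are virtual, oriented and unframed, with $n$ labelled strands and no closed components. They are also called virtual string links. Thus a \emph{diagram} is a Gauss diagram on $n$ intervals, and a \emph{tangle} is a diagram modulo the Reidemeister moves R1, R2 and R3. Tangles form a monoid $\vT_n$ with unit $I$, in which $TT'$ means $T$ followed by $T'$. A tangle is OU if it has an OU diagram. A diagram is \emph{reduced} if no R1 or R2 move lowers its crossing number. The group $\vPB_n$ is generated by the positive crossings $\sigma_{ij}$ of strand $i$ over strand $j$.

\section{Factorized Groups and Colourings}\label{sec:colour}

\begin{definition}
A \emph{factorized group} is a group $G$ with two subgroups $A$ and $B$ such that each element is uniquely a product $ab$ with $a\in A$ and $b\in B$. We use the names $A$ and $B$ in every factorized group. A \emph{morphism} is a homomorphism that takes $A$ into $A$ and $B$ into $B$. A subgroup is \emph{split} if it contains both factors $a,b$ of each of its elements $ab$.
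\end{definition}

Each element is also uniquely a product $b'a'$, and $A\cap gBg^{-1}=1$ for all $g$. Intersections and preimages of split subgroups are split, and the quotient by a split normal subgroup is factorized. A factorized group is the same as a group with a unary operation $ab\mapsto a$ obeying certain identities. So factorized groups form a variety of algebras, and they can be given by generators and relations.

The crossings cut the strands of a diagram into \emph{edges}. The first and last edges of strand $i$ are called $s_i$ and $t_i$. Draw a crossing with both strands pointing up, and number its lower left, lower right, upper left and upper right edges $e_1,e_2,e_3,e_4$. The crossing is positive if the strand $e_1\to e_4$ is over.

\begin{definition}
A \emph{colouring} of a diagram $D$ in a factorized group gives each edge $e$ a colour $(a(e),b(e))\in A\times B$, so that at each crossing, with $a_k=a(e_k)$ and $b_k=b(e_k)$,
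\begin{equation}\label{eq:rule}
  a_1a_2=a_3a_4,\qquad
  \begin{cases} b_1a_2=a_3b_4&\text{if positive,}\\ a_1b_2=b_3a_4&\text{if negative,}\end{cases}
  \qquad b_1b_2=b_3b_4.
\end{equation}
The colours of the $s_i$ and $t_i$ form its \emph{boundary colouring}. We let $G(D)$ be the factorized group with generators $a(e)\in A$ and $b(e)\in B$ and relations~\eqref{eq:rule}. Colourings in $G$ are then the same as morphisms $G(D)\to G$.
\end{definition}

Let a path pick up $a(e)$ when it passes over $e$ from the left of $e$ to its right, $b(e)$ when it passes under, and the inverses in the opposite direction. Call the product its \emph{holonomy}. The relations~\eqref{eq:rule} say that a small loop around a crossing has trivial holonomy, whether it runs above, between or below the two strands. Let $\lambda_i$ be the holonomy of the parallel running just to the left of strand $i$. The $i$th \emph{longitude} is
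\[ \ell_i=\bigl(a(s_i)b(s_i)^{-1}\bigr)^{-w}\lambda_i\in G(D), \]
where $w$ is the sum of the signs of the self-crossings of strand $i$.

\begin{lemma}[Invariance]\label{lem:inv}
Up to isomorphism, $G(D)$ with its boundary colouring and its longitudes depends only on the tangle $T$ of $D$. We call it $G(T)$. In particular, equivalent diagrams admit the same boundary colourings in every factorized group.
\end{lemma}

\begin{proof}
For each move we need a natural bijection of colourings that preserves the longitudes and the colours outside the move. By unique factorization, the colours of any two neighbouring edges at a crossing are arbitrary and determine the other two.

In an R2 move, of either orientation, the two crossings impose the same equations between the edges of the bigon and the outer edges. So the outer colours agree on the two sides, are arbitrary, and determine the colours of the bigon.

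Given R2, it is enough to check the R3 move between the two positive 3-strand braids. Let $(a_k,b_k)$ be the bottom colours and $(a'_k,b'_k)$ the top colours, from left to right. For both braids,
\[ a_1a_2a_3=a'_1a'_2a'_3,\quad b_1a_2a_3=a'_1a'_2b'_3,\quad b_1b_2a_3=a'_1b'_2b'_3,\quad b_1b_2b_3=b'_1b'_2b'_3, \]
and these equations determine the top colours. In R2 and R3 the strands lie at distinct heights. So each parallel can be moved at constant height to the boundary of the disk of the move, without changing its holonomy. Hence $\lambda_i$ is unchanged.

In a positive kink with $e_2=e_4$, the relations say that $e_1$ and $e_3$ have the same colour and that $a_1^{-1}b_1=b_2a_2^{-1}$. This determines the colour of the loop. The other kinks are alike. A kink of sign $\pm$ on an edge $e$ inserts $(a(e)b(e)^{-1})^{\pm1}$ into $\lambda_i$. By~\eqref{eq:rule}, the preceding part of $\lambda_i$ conjugates this to $(a(s_i)b(s_i)^{-1})^{\pm1}$, so $\ell_i$ is unchanged.
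\end{proof}

Next we need factorized groups in which we can compute. We write $F(X)$ for the free group on $X$, and $X^\pm$ for $X\cup X^{-1}$.

\begin{definition}
Let $X$ and $Y$ be countable sets of \emph{letters}. A \emph{square} is a relation $xy=y'x'$ with $x,x'\in X$ and $y,y'\in Y$. It has four \emph{readings},
\[ xy=y'x',\qquad x^{-1}y'=yx'^{-1},\qquad x'y^{-1}=y'^{-1}x,\qquad x'^{-1}y'^{-1}=y^{-1}x^{-1}, \]
whose left sides are its \emph{corners}. A \emph{square system} $S$ is a family of squares in which no corner occurs twice. It is \emph{complete} if every element of $X^\pm\times Y^\pm$ occurs as a corner. Its \emph{$X$-graph} has vertex set $X$ and an edge from $x$ to $x'$ for each square. We let $G(S)$ be the factorized group with generators $Y\subset A$ and $X\subset B$ and with the squares as relations.
\end{definition}

We \emph{fill} a missing corner $x^\epsilon y^\delta$ by adjoining two new letters $x',y'$ and the square with the reading $x^\epsilon y^\delta=y'^\delta x'^\epsilon$. The other three corners involve new letters, so the result is a square system. By unique factorization, filling does not change $G(S)$. If we fill corners one at a time, so that each is eventually reached, we get a complete system $\hat S$ with letters $\hat X$ and $\hat Y$.

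\begin{lemma}[Squares]\label{lem:squares}
\leavevmode
\begin{enumerate}
\item As an ordinary group, $G(S)$ is presented by the letters and squares of $\hat S$. Its factors are $A=F(\hat Y)$ and $B=F(\hat X)$.
\item If $ba=a'b'$ in $G(S)$, then $a\in\hat Y\Leftrightarrow a'\in\hat Y$, and $b\in\hat X\Leftrightarrow b'\in\hat X$.
\item Suppose that each component of the $X$-graph of $S$ is a tree containing exactly one of the letters $x_1,\dots,x_n$. Then the same holds for $\hat S$, and $G(S)=A*F(x_1,\dots,x_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rewrite words by free cancellation and by replacing corners with the right sides of their readings. This terminates. The only overlaps that involve a corner are $x^{-1}xy$ and $xyy^{-1}$, with $x\in\hat X^\pm$ and $y\in\hat Y^\pm$, and these are resolved by the other readings of the same square. By the Diamond Lemma, each element of the group presented by $\hat S$ is uniquely a reduced $\hat Y$-word times a reduced $\hat X$-word. So that group is factorized, and it has the universal property of $G(\hat S)=G(S)$. This is (1).

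A letter that is pushed through a word remains a letter. Apply this to $ba=a'b'$, to $b^{-1}a'=ab'^{-1}$ and to $b'a^{-1}=a'^{-1}b$ to get (2).

For (3), each filling adds a leaf to the $X$-graph. Use each square to eliminate its $X$-letter that is farther from the root $x_i$. The generators $\hat Y$ and $x_1,\dots,x_n$ remain, with no relations.
\end{proof}

\begin{example}\label{exa:free}
The empty system on letters $x_1,\dots,x_n$ and $y_1,\dots,y_n$ gives the \emph{free} factorized group $\Omega=G(I)$, and $\Omega=A*F(x_1,\dots,x_n)$. Every tangle $T$ has a \emph{start morphism} and an \emph{end morphism} $\Omega\to G(T)$, which take $(y_i,x_i)$ to the colours of $s_i$ and of $t_i$ respectively.
\end{example}

\section{The OU Case}\label{sec:OU}

\begin{theorem}[Separation]\label{thm:sep}
Two reduced OU diagrams that admit the same boundary colourings in every factorized group are equal.
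\end{theorem}

With the Invariance Lemma~(\ref{lem:inv}), this proves the conjecture of~\cite{BDV}:

\begin{corollary}
The map $\vROU_n\to\vT_n$ is injective.\qed
\end{corollary}

As $\Ch$ is injective~\cite{Ch,BDV}, we also get:

\begin{corollary}
The map $\vPB_n\to\vT_n$ is injective.\qed
\end{corollary}

\begin{discussion}
The plan is to colour an OU diagram $D$ by its own edges, and then to read $D$ off the boundary. Let $z_i$ be the edge of strand $i$ that follows all its over-crossings and precedes all its under-crossings. The edges up to and including $z_i$ are \emph{O-edges}, and the edges from $z_i$ on are \emph{U-edges}. Take a letter $x_e=b(e)$ for each O-edge and a letter $y_e=a(e)$ for each U-edge. The middle relation of~\eqref{eq:rule} at each crossing is a square in these letters. Let $S(D)$ be the family of these squares.

Write $\inn(c)$ and $\out(c)$ for the incoming and outgoing under-edges at a crossing $c$, and let strand $i$ have $o_i$ over-crossings. The first relation of~\eqref{eq:rule}, applied along strand $i$, shows that in any colouring $a(s_i)$ is obtained by substituting $a(e)$ for $y_e$ in the word
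\begin{equation}\label{eq:w}
  w_i=L_i\,y_{z_i}R_i^{-1}.
\end{equation}
Here $L_i$ and $R_i$ have length $o_i$. If $c$ is the $k$th over-crossing of strand $i$, their $k$th entries are, respectively,
\[ y_{\out(c)},\ y_{\inn(c)}\quad\text{if $c$ is positive,}\qquad
   y_{\inn(c)}^{-1},\ y_{\out(c)}^{-1}\quad\text{if $c$ is negative.} \]
Each U-edge occurs exactly once among the $z_i$ and the $\out(c)$.
\end{discussion}

\begin{lemma}\label{lem:OU}
Let $D$ be a reduced OU diagram. Then $S(D)$ is a square system, the words $w_i$ are reduced, and
\[ G(D)=G(S(D))=A*F\bigl(b(s_1),\dots,b(s_n)\bigr). \]
\end{lemma}

\begin{proof}
A corner of the square of $c$ names an over-edge and an under-edge at $c$. Its exponents and the sign of $c$ determine whether these edges enter or leave $c$. So two crossings with a common corner have opposite signs, and are adjacent both on the over strand and on the under strand. They would cancel by R2.

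Suppose that $y_e$ and $y_e^{-1}$ are adjacent in $w_i$. If one of them is the middle letter, then $z_i$ begins and ends at the same crossing, and R1 applies. Otherwise they come from consecutive over-crossings of opposite signs that are joined by the U-edge $e$, and R2 applies.

The outer relations of~\eqref{eq:rule} merely define $a(e)$ for the O-edges and $b(e)$ for the U-edges other than the $z_i$. Hence $G(D)=G(S(D))$. The $X$-graph consists of $n$ paths starting at the letters $x_{s_i}$, so part (3) of the Squares Lemma~(\ref{lem:squares}) applies.
\end{proof}

\begin{proof}[Proof of the Separation Theorem (\ref{thm:sep})]
Call the diagrams $D$ and $D'$, and mark the data of $D'$ with primes. By hypothesis, $D'$ has a colouring in $G(D)$ with $a(s'_i)=w_i$ and $a(t'_i)=y_{t_i}$. The latter is a letter. Going backwards along each strand and using part (2) of the Squares Lemma, we find that $a(e)$ is a letter for every U-edge $e$ of $D'$.

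So by~\eqref{eq:w} for $D'$, the reduced word $w_i$, of length $2o_i+1$, is equal in the free group $A$ to a word of length $2o'_i+1$. Thus $o_i\leq o'_i$. By symmetry $o_i=o'_i$, and the two words agree letter by letter.

Match the $k$th over-crossing $c'$ of strand $i$ in $D'$ with the $k$th over-crossing $c$ of strand $i$ in $D$. The agreement of the words says that $c$ and $c'$ have the same sign, and that
\[ a(\inn(c'))=y_{\inn(c)},\qquad a(\out(c'))=y_{\out(c)},\qquad a(z'_i)=y_{z_i}. \]
The last two equations define a bijection between the U-edges of $D'$ and those of $D$, and by the first it respects incoming edges. The under-crossings of strand $i$ are listed in order by starting at $z_i$ and repeatedly passing from $\inn(c)$ to $\out(c)$. So the matching preserves this order too, and $D=D'$.
\end{proof}

\section{The Braid Case}\label{sec:braids}

\begin{theorem}[Nilpotence]\label{thm:nil}
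For every $n$, the group $\vPB_n$ is residually torsion-free nilpotent.
\end{theorem}

A finitely generated torsion-free nilpotent group $U$ is bi-orderable, and is residually a finite $p$-group for every prime $p$. By Jennings' theorem~\cite{Je}, the powers of the augmentation ideal of $\bbQ U$ intersect in $0$. A rational \emph{finite type invariant} of virtual pure braids is a linear functional on $\bbQ\vPB_n$ that vanishes on a power of the augmentation ideal. So we have:

\begin{corollary}
The group $\vPB_n$ is bi-orderable and residually $p$ for every prime $p$, and finite type invariants separate its elements. The full virtual braid group, in which $\vPB_n$ has finite index, is residually finite.\qed
\end{corollary}

\begin{discussion}
We will let $\vPB_n$ act on $\Omega$, in the way that classical pure braids act on a free group. The Separation Theorem makes this action faithful. The main step is an analogue for $\Omega$ of Magnus' theorem that free groups are residually torsion-free nilpotent.
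\end{discussion}

\begin{definition}
A factorized group $U$ is \emph{unipotent} if it is finitely generated as a group and has a series $U=U_1\supset U_2\supset\cdots$ of split normal subgroups such that $[U_i,U_j]\subset U_{i+j}$, each $U_k/U_{k+1}$ is torsion-free, and $U_k=1$ for large $k$.
\end{definition}

\begin{lemma}[Approximation]\label{lem:approx}
Morphisms to unipotent groups separate the elements of $\Omega$.
\end{lemma}

\begin{proof}
Let $N$ be the intersection of the kernels of these morphisms. It is split. We use bars for images in $\bar\Omega=\Omega/N$. Let $\calT$ be the Bass--Serre tree of $\Omega=A*F(x_1,\dots,x_n)$. Its vertices are the cosets $gA$, and it has an edge from $gA$ to $gx_iA$ for each pair $(g,i)$.

\smallskip\noindent{\it Step 1. The graph $N\backslash\calT$ is a tree.}
Let $d(g)\in(\bbZ\Omega)^n$ be the 1-chain of the path from $A$ to $gA$. Then $d(gh)=d(g)+g\,d(h)$, and $d$ vanishes on $A$.

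Take a morphism $f\colon\Omega\to U$ with $U$ unipotent, and an integer $m$. Let $J$ be the augmentation ideal of $\bbQ U$, and let $V$ be the image of $\bbZ U$ in $\bbQ U/J^m$. Let $V_j$ consist of the elements of $V$ that are rational combinations of products $(g_1-1)\cdots(g_r-1)$ with $g_l\in U_{k_l}$ and $\sum k_l\geq j$. Then $V_0=V$, $V_j=0$ for large $j$, each $V_j/V_{j+1}$ is torsion-free, and $(g-1)V_j\subset V_{j+k}$ for $g\in U_k$. It follows that $V^n\rtimes U$, with the factors $A$ and $V^n\rtimes B$ and the series $V_{k-1}^n\rtimes U_k$, is unipotent. The map $g\mapsto(f(d(g)),f(g))$ is a morphism from $\Omega$ to this group, so it kills $N$.

As $m$ is arbitrary, Jennings' theorem gives $f(d(g))=0$ in $(\bbZ U)^n$ for all $g\in N$. Finite products of unipotent groups are unipotent, so $f$ can be chosen to be injective on any given finite subset of $\bar\Omega$. Hence for $g\in N$, the chain $d(g)$ vanishes in $(\bbZ\bar\Omega)^n$, which is the group of 1-chains of $N\backslash\calT$. Every closed path at the base vertex of $N\backslash\calT$ lifts to a path from $A$ to some $gA$ with $g\in N$. So $H_1(N\backslash\calT)=0$, as claimed.

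\smallskip\noindent{\it Step 2. Two consequences.}
A tree has no double edges, and therefore
\begin{equation}\label{eq:LR}
  L\bar x_iR=L'\bar x_jR'\text{ with }L,R,L',R'\in\bar A
  \quad\Longrightarrow\quad i=j,\ L=L',\ R=R'.
\end{equation}
Also, $\bar B$ acts simply transitively on the vertices of the oriented tree $N\backslash\calT$. So it is free on the set of those $b$ for which an edge runs from $\bar A$ to $b\bar A$. By parts (2) and (3) of the Squares Lemma, the cosets $ax_iA$ with $a\in A$ are precisely the cosets $xA$ with $x\in\hat X$. Thus the image of $\hat X$ is a free basis of $\bar B$. The definitions of $\Omega$, of filling and of $N$ are symmetric in $A$ and $B$, so the image of $\hat Y$ is a free basis of $\bar A$.

\smallskip\noindent{\it Step 3. Distinct letters have distinct images.}
Let $X_k$ and $Y_k$ be the letters present after $k$ fillings. We show by induction that both inject into $\bar\Omega$. For $k=0$, use~\eqref{eq:LR} and symmetry. Assume the claim for $k$. By Step~2, $F(Y_k)$ injects into $\bar A$. Following a path in the $X$-graph, we can write each element of $X_k$ as $Lx_iR$ with $L,R\in F(Y_k)$.

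Let the next filling be $x^\epsilon y^\delta=y'^\delta x'^\epsilon$. Then $x'$ is either $y'^{-\delta}xy^\delta$ or $y^{-\delta}xy'^\delta$. So $x'=L'x_iR'$ with $L',R'\in A$, and at least one of $L'$ and $R'$ lies in $F(Y_k)$. Suppose that $x'$ has the same image as some $x''=Lx_jR\in X_k$. By~\eqref{eq:LR} and the injectivity of $F(Y_k)$, we get $i=j$, and $L'=L$ or $R'=R$ in $\Omega$. Then $x''^{-1}x'$ or $x'x''^{-1}$ lies in $A\cap B=1$. This is impossible, as $x'$ is a new letter. The argument for $y'$ is symmetric.

By Steps 2 and 3, $N\cap A=N\cap B=1$. As $N$ is split, $N=1$.
\end{proof}

\begin{proof}[Proof of the Nilpotence Theorem (\ref{thm:nil})]
Any start colours on a braid $\beta$ extend uniquely to a colouring, one crossing at a time. Give $s_i$ the colour $(y_i,x_i)$ in $\Omega$, and let $\theta_\beta\colon\Omega\to\Omega$ be the morphism that takes $(y_i,x_i)$ to the resulting colour of $t_i$. Then $\theta_{\beta\beta'}=\theta_\beta\theta_{\beta'}$. If $\theta_\beta$ is the identity, then $\beta$ and $I$ admit the same boundary colourings in every factorized group. In that case $\Ch(\beta)=I$ by the Separation Theorem, and so $\beta=1$. Thus the action is faithful.

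Put $\Omega_1=\Omega$. For $k>1$, let $\Omega_k$ be the smallest split normal subgroup with torsion-free quotient that contains $[\Omega_i,\Omega_{k-i}]$ for $0<i<k$. These subgroups decrease, and are preserved by each $\theta=\theta_\beta$. By induction, a morphism to a unipotent group $U$ takes $\Omega_k$ into $U_k$. So $\bigcap_k\Omega_k=1$ by the Approximation Lemma~(\ref{lem:approx}).

We claim that $\theta$ acts trivially on each $\Omega_k/\Omega_{k+1}$. In an abelian factorized group, \eqref{eq:rule} says that colours are constant along strands. This gives the case $k=1$. For $k>1$, let $K$ be the set of $g\in\Omega_k$ that $\theta$ fixes modulo $\Omega_{k+1}$. It is a split subgroup, and it is normal because $\Omega_k/\Omega_{k+1}$ is central in $\Omega/\Omega_{k+1}$. The quotient $\Omega/K$ is torsion-free because $\theta-1$ embeds $\Omega_k/K$ in $\Omega_k/\Omega_{k+1}$. Finally, the commutator of $g\in\Omega_i$ and $h\in\Omega_{k-i}$ depends, modulo $\Omega_{k+1}$, only on $g\Omega_{i+1}$ and $h\Omega_{k-i+1}$. By induction it lies in $K$. So $K=\Omega_k$, as claimed.

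Let $P_m$ consist of the braids $\beta$ with $\theta_\beta(g)g^{-1}\in\Omega_{k+m}$ for all $k$ and all $g\in\Omega_k$. We have shown that $P_1=\vPB_n$ and $\bigcap_m P_m=1$. The three subgroups lemma gives $[P_1,P_m]\subset P_{m+1}$. The classes of the elements $\theta_\beta(g)g^{-1}$ embed $P_m/P_{m+1}$ in a product of copies of the torsion-free groups $\Omega_{k+m}/\Omega_{k+m+1}$. So each $P_1/P_m$ is torsion-free nilpotent.
\end{proof}

With unipotent colours, every tangle behaves like a braid. We will need this in the next two sections.

\begin{lemma}[Extension]\label{lem:ext}
Any choice of start colours in a unipotent group $U$ extends to exactly one colouring of a given diagram. The same holds for end colours. Hence the start and end morphisms $\Omega\to G(T)$ are injective for every tangle $T$.
\end{lemma}

\begin{proof}
We use induction on the length of the series of $U$. Its last non-trivial term $Z$ is central and split. Colour the diagram in $U/Z$, and lift the colours to $U$ in any way that gives the required start colours. Whenever a strand passes through a crossing, its outgoing colour differs from the one prescribed by the two incoming colours by an error in $(Z\cap A)\times(Z\cap B)$. Multiplying an incoming colour by such an element multiplies the prescribed outgoing colour on the same strand by that element, and leaves the other one alone. So the errors can be removed in exactly one way, in order along each strand. For end colours, go backwards.

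Thus every morphism $\Omega\to U$ factors through both the start and the end morphisms. These are injective by the Approximation Lemma.
\end{proof}

\section{The General Case}\label{sec:general}

\begin{theorem}[Completeness]\label{thm:complete}
Two virtual tangles $T$ and $T'$ are equal if and only if some isomorphism of factorized groups $G(T)\to G(T')$ preserves the boundary colouring and the longitudes.
\end{theorem}

\begin{discussion}\label{disc:tools}
We will find the fundamental group of a 3-manifold as a free factor of $G(T)$. Besides the Loop and Sphere Theorems, we use the following classical results. Manifolds are compact and orientable.
\begin{enumerate}
\item[(T1)] Let $F_1$ and $F_2$ be disjoint $\pi_1$-injective subsurfaces of the boundary of an irreducible 3-manifold. If an essential loop in $F_1$ is freely homotopic to a loop in $F_2$, then an embedded annulus joins an essential curve in $F_1$ to one in $F_2$ (\cite{W1}, see also~\cite{CF}).
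\item[(T2)] Let $\Sigma$ be a surface with no closed components. An embedded annulus in $\Sigma\times[0,1]$ that joins essential curves in $\Sigma\times0$ and $\Sigma\times1$ can be made vertical by an ambient isotopy fixing $\partial\Sigma\times[0,1]$. A homeomorphism of $\Sigma\times[0,1]$ that fixes $(\Sigma\times1)\cup(\partial\Sigma\times[0,1])$ pointwise is isotopic to the identity relative to that set~\cite[Lemmas~3.4, 3.5]{W2}.
\item[(T3)] Let $M$ be a connected irreducible 3-manifold and $R\subset\partial M$ a connected surface, not a disk or a sphere. If $\pi_1R\to\pi_1M$ is an isomorphism, then $(M,R)\cong(R\times[0,1],R\times0)$~\cite[Theorem~10.2]{He}.
\item[(T4)] Consider a homotopy equivalence between connected surfaces, or between connected irreducible 3-manifolds, with non-empty boundary. If it restricts to a homeomorphism of the boundaries, then it is homotopic to a homeomorphism relative to the boundary~\cite[Theorems~13.1, 13.6]{He}.
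\end{enumerate}
\end{discussion}

Call a group $P$ with subgroups $A_0,B_0$ \emph{separated} if $A_0\cap gB_0g^{-1}=1$ for all $g\in P$. Its \emph{completion} is the universal factorized group that receives a homomorphism from $P$ taking $A_0$ into $A$ and $B_0$ into $B$.

\begin{lemma}[Completion]\label{lem:completion}
The completion of a countable separated group $(P,A_0,B_0)$ is the free product of $P$ and a free group. In it, $P\cap A=A_0$ and $P\cap B=B_0$.
\end{lemma}

\begin{proof}
Suppose $g\in P\setminus A_0B_0$. Put $P_1=P*F(t)$, $u=t^{-1}g$, $A_1=A_0*F(t)$ and $B_1=B_0*F(u)$. Then $g=tu\in A_1B_1$. As $P_1$ is also $P*F(u)$, we have $P\cap A_1=A_0$ and $P\cap B_1=B_0$. The completion is unchanged, because $t$ and $u$ must go to the two factors of the image of $g$.

We check that $(P_1,A_1,B_1)$ is separated. Suppose that non-trivial elements of $A_1$ and $B_1$ are conjugate. We may take them cyclically reduced in $A_0*F(t)$ and in $B_0*F(u)$. In the first, consecutive letters $t^{\pm1}$ have an element of $A_0$ between them. In the second, after substituting $u=t^{-1}g$, consecutive letters $t^{\pm1}$ occur as
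\[ t^{-1}(gb)t^{-1},\qquad t(bg^{-1})t,\qquad t^{-1}(gbg^{-1})t,\qquad t(b)t^{-1}, \]
where $b\in B_0$, and $b\neq1$ in the last two cases. So both words are cyclically reduced in $P*F(t)$. If one of them involves $t$, they must agree as cyclic words. But none of the four elements in parentheses lies in $A_0$. If neither involves $t$, they are elements of $A_0$ and $B_0$ that are conjugate in $P$, which is also impossible.

Repeat this step so that every element is eventually treated. The union is a factorized group with the required properties.
\end{proof}

\begin{definition}
A \emph{realization} of $T$ is a diagram of $T$ drawn without virtual crossings on a compact oriented surface $\Sigma$. We require that $\Sigma$ have no closed components and $2n$ boundary circles, each containing one end of a strand. Realizations exist: draw the diagram on a closed surface and remove a small disk at each end. Since $\chi(\Sigma)\leq0$, we can choose one with $\chi(\Sigma)$ as large as possible. We call it \emph{minimal}.
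\end{definition}

Lift the diagram to $\Sigma\times[0,1]$, with its ends at height $1/2$. Let $M$ be the complement of a thin open neighbourhood of the strands. Its boundary consists of the \emph{top} $\Sigma_+=\Sigma\times1$, the \emph{bottom} $\Sigma_-=\Sigma\times0$, a pair of \emph{pants} at each of the $2n$ ends, and a \emph{tube} along each strand. The manifold $M$ is irreducible, because $\Sigma\times[0,1]$ is and every strand reaches the boundary.

Paths in $M$ have a holonomy in $G(T)$, which is homotopy invariant by~\eqref{eq:rule}. In the pants at an end $e$ fix a vertical segment from $\Sigma_-$ to $\Sigma_+$, and treat it as a base point. Let $\pi_e$, $\pi_e^+$ and $\pi_e^-$ be the fundamental groups of $M$, $\Sigma_+$ and $\Sigma_-$ based there. The top and bottom circles of these pants have holonomies $a(e)$ and $b(e)$.

\begin{lemma}[Exterior]\label{lem:exterior}
Take a minimal realization, and choose an end $e$ in each component of $\Sigma$. Then holonomy embeds each $\pi_e$ in $G(T)$, and $G(T)$ is the free product of these groups and a free group. Moreover $\pi_e\cap A=\pi_e^+$ and $\pi_e\cap B=\pi_e^-$. The top, the bottom, the pants and the tubes are $\pi_1$-injective in $M$.
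\end{lemma}

\begin{proof}
Projection to $\Sigma$ shows that $\Sigma_\pm$ are $\pi_1$-injective. At each end, $a(e)$ and $b(e)$ freely generate a free group, by the Extension Lemma~(\ref{lem:ext}) and Example~\ref{exa:free}. So the pants are $\pi_1$-injective, and hence so are the tubes.

No essential simple closed curve in $\Sigma$ misses the diagram, even after an isotopy of the strands. Otherwise we could cut along the curve, cap off with two disks and discard any closed component, and this would raise $\chi(\Sigma)$. It follows that the regions of the diagram are simply connected. By (T1) and (T2) it also follows that no essential loop in $\Sigma_+$ is freely homotopic in $M$ to a loop in $\Sigma_-$. So each $(\pi_e,\pi_e^+,\pi_e^-)$ is separated. Comparing cyclically reduced words, we see that their free product is separated too.

By the Completion Lemma~(\ref{lem:completion}), it remains to check the following on each component. For every factorized group $G$, holonomy is a bijection from colourings in $G$ to homomorphisms $\rho\colon\pi_e\to G$ with $\rho(\pi_e^+)\subset A$ and $\rho(\pi_e^-)\subset B$.

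Use the simply connected columns over the regions as the objects of the fundamental groupoid of $M$. This groupoid is generated by the short paths over and under the edges, and these satisfy~\eqref{eq:rule}. So a colouring is the same as a functor from the groupoid to $G$ that takes top paths into $A$ and bottom paths into $B$. Join the base column to each other column by a top path $\alpha$ and a bottom path $\gamma$. An extension of $\rho$ to such a functor amounts to a choice, for each column, of $\rho(\alpha)\in A$ and $\rho(\gamma)\in B$ with $\rho(\alpha)\rho(\gamma)^{-1}=\rho(\alpha\gamma^{-1})$. There is exactly one such choice.
\end{proof}

\begin{proof}[Proof of the Completeness Theorem (\ref{thm:complete})]
One direction is the Invariance Lemma. For the other, identify $G(T)$ and $G(T')$ with a single group $G$. Take minimal realizations of both tangles, and mark the data of $T'$ with primes. For each end $e$, put $K_e=\langle a(e),b(e)\rangle$. This is a non-trivial subgroup of $\pi_e\cap\pi'_e$.

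\smallskip\noindent{\it Step 1. For each end $e$, $\pi_e=\pi'_e$.}
Apply the Exterior Lemma~(\ref{lem:exterior}) to $T$, with $e$ among the chosen ends. Build a $K(G,1)$ from a rose, for the free group, joined by edges to aspherical spaces for the other factors. The inclusion $\pi'_e\subset G$ is induced by a map to this space from the component of $M'$ that contains $e$. The group of each pair of pants is conjugate to some $K_f$, and hence into one of the factors coming from $M$. So we may assume that the images of the pants miss the midpoints of the edges.

Make the map transverse to the midpoints. By the usual surgery argument~\cite[Lemma~6.5]{He}, a homotopy fixed on the boundary makes each component of their preimage $\pi_1$-injective, and therefore a sphere or a disk. The boundary of such a disk misses the pants. So it lies in $\Sigma'_\pm$ or in a tube, where it must be inessential. By irreducibility, each sphere and each disk cuts off a ball. Hence $\pi'_e$ is carried by one component of the complement of the preimage, and it is conjugate into one of the factors coming from $M$. Distinct conjugates of these factors meet trivially, and $K_e\subset\pi_e\cap\pi'_e$. So $\pi'_e\subset\pi_e$. Equality follows by symmetry.

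\smallskip\noindent{\it Step 2. The fundamental groupoids agree.}
Let $\Pi(e,f)\subset G$ be the set of holonomies of paths in $M$ from the base point at $e$ to the one at $f$. By the Exterior Lemma, holonomy determines the homotopy class of such a path. The same lemma and the malnormality of free factors give
\[ \Pi(e,f)=\{g\in G\colon gK_fg^{-1}\subset\pi_e\}, \]
both sides being empty if $e$ and $f$ are in different components. So $\Pi(e,f)=\Pi'(e,f)$ by Step~1. Also, $\Pi(e,f)\cap A$ consists of the top paths and $\Pi(e,f)\cap B$ of the bottom paths. We thus have an isomorphism between the fundamental groupoids of $M$ and $M'$, based at the ends. It preserves the top and bottom subgroupoids, their boundary loops, and the longitudes.

\smallskip\noindent{\it Step 3. The tangles agree.}
Identify $\partial\Sigma$ with $\partial\Sigma'$, respecting orientations, ends and base points. By (T4), the isomorphisms of the top and bottom groupoids are induced by homeomorphisms $\phi_\pm\colon\Sigma\to\Sigma'$ that are the identity on the boundary. Extend these by the identity on the pants, and then over the tubes so that longitudes correspond. The resulting homeomorphism $\partial M\to\partial M'$ is compatible with the isomorphism of Step~2. The components of $M$ and $M'$ are aspherical, so it extends to a homotopy equivalence, and by (T4) to a homeomorphism $M\to M'$.

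Filling in the tubes, we get a homeomorphism $\Sigma\times[0,1]\to\Sigma'\times[0,1]$ that takes the strands of $T$ to those of $T'$. It agrees with $\phi_+\times\mathrm{id}$ on the top and the sides. By (T2) it is isotopic to $\phi_+\times\mathrm{id}$ with the ends fixed. As $\phi_+$ preserves orientation, $\phi_+\times\mathrm{id}$ preserves Gauss diagrams. Hence $T=T'$.
\end{proof}

\section{Factors and Units}\label{sec:units}

\begin{theorem}[Factors]\label{thm:factors}
A tangle $T$ is OU if and only if $G(T)=A*F(b(s_1),\dots,b(s_n))$. If a product $TT'$ is OU, then both $T$ and $T'$ are OU.
\end{theorem}

\begin{theorem}[Units]\label{thm:units}
The following are equivalent for $T\in\vT_n$.
\begin{enumerate}
\item $T$ is a virtual pure braid.
\item $T$ has a left inverse or a right inverse.
\item The start morphism $\Omega\to G(T)$ is onto.
\end{enumerate}
\end{theorem}

\begin{corollary}
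The group of units of $\vT_n$ is $\vPB_n$. A reduced OU diagram is in the image of $\Ch$ if and only if its tangle is invertible.\qed
\end{corollary}

\begin{discussion}
We first show that $G(T)$ embeds in $G(TT')$, and that the OU property descends along such embeddings. Since $I$ is OU, this makes every invertible tangle OU. A cancellation argument then shows that an invertible OU diagram with crossings always has a braid generator that can be split off.
\end{discussion}

\begin{lemma}[Amalgam]\label{lem:amalgam}
Embed $\Omega$ in $G(T)$ by the end morphism and in $G(T')$ by the start morphism. Then the amalgamated product of groups $P=G(T)*_\Omega G(T')$ embeds in $G(TT')$.
\end{lemma}

\begin{proof}
Write $G(T)=A_1B_1$ and $G(T')=A_2B_2$. The presentations show that $G(TT')$ is the completion of $(P,\langle A_1,A_2\rangle,\langle B_1,B_2\rangle)$. So it is enough to show that this triple is separated.

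Suppose that non-trivial elements of $\langle A_1,A_2\rangle$ and $\langle B_1,B_2\rangle$ are conjugate. We may take both to be cyclically reduced, with syllables in the $A_k$ and in the $B_k$ respectively. The conjugacy theorem for amalgams~\cite[Theorem~4.6]{MKS} leaves three cases.

\smallskip\noindent{\it Case 1. Both are conjugate to some $c\in\Omega$.}
By the Extension Lemma, a morphism $f$ from $\Omega$ to a unipotent group extends to morphisms on $G(T)$ and $G(T')$, and so to $P$. Then $f(c)$ is conjugate into both $A$ and $B$, so $f(c)=1$. The Approximation Lemma gives $c=1$, a contradiction.

\smallskip\noindent{\it Case 2. They lie in the same factor and are conjugate there.}
This cannot happen in a factorized group.

\smallskip\noindent{\it Case 3. They have length at least two, and differ by a cyclic permutation and a conjugation by an element of $\Omega$.}
Then some syllables $a\in A_k\setminus\Omega$ and $b\in B_k$ satisfy $a=gbg'$ with $g,g'\in\Omega$. Factor $g=a_0b_0$ and $g'=b_0'a_0'$ in $\Omega$. Then $a_0^{-1}aa_0'^{-1}=b_0bb_0'$ lies in $A_k\cap B_k=1$. So $a\in\Omega$, a contradiction.
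\end{proof}

\begin{lemma}\label{lem:criterion}
If there is an injective morphism from $G(T)$ to a factorized group $G'=A'B'$ such that $G'=A'*F(b(s_1),\dots,b(s_n))$, then $T$ is OU.
\end{lemma}

\begin{proof}
Take a minimal realization. We treat one component at a time, and keep the names $\Sigma$ and $M$ for it. Fix a base end $e$, and regard $\pi_e$ as a subgroup of $G'$. By the Exterior Lemma, $\pi_e\cap A'=\pi_e^+$.

Let $R\subset\partial M$ be the union of the top and the pants at the starts of the strands. Then $\pi_1R$ is the free product of $\pi_e^+$ and a free group with one generator $m_i$ for each strand in this component. Here $m_i$ follows a top path to the pants at $s_i$ and goes around their bottom circle. Its holonomy is $h_ib(s_i)h_i^{-1}$ with $h_i\in A'$. So we may replace these $b(s_i)$ by the $m_i$ in the free decomposition of $G'$.

Let $\pi_e$ act on the Bass--Serre tree of that decomposition. The quotient graph of groups has trivial edge groups. It contains a vertex with group $\pi_e\cap A'$, with a separate loop for each $m_i$. Hence $\pi_1R$ maps isomorphically onto a free factor of $\pi_e$. This factor contains a meridian of each strand, and killing the meridians leaves $\pi_1(\Sigma\times[0,1])=\pi_e^+$. So the factor normally generates $\pi_e$, and it must be all of $\pi_e$.

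By (T3), $(M,R)\cong(R\times[0,1],R\times0)$. By uniqueness of collars, we may assume that each tube is the product of its initial meridian with $[0,1]$. Let $\delta_i\subset R$ be the arc going straight down from that meridian to $\Sigma_-$. The disks $\delta_i\times[0,1]$ are disjoint, and each runs once along its own tube. Move the strands across these disks. They become disjoint arcs in the boundary of $\Sigma\times[0,1]$. Each goes straight down from its start, and then stays in the union of $\Sigma_-$ and the vertical annuli at the final ends.

Push the arcs slightly into the interior. In doing so, tilt those annuli like the wall of a bowl, so that together with $\Sigma_-$ they project injectively to $\Sigma$. Each strand is now a long arc followed by a short horizontal segment from the wall out to its final end. The long arcs have disjoint embedded projections, and so do the short segments. The short segments pass below the wall. The resulting diagram is OU.
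\end{proof}

\begin{proof}[Proof of the Factors Theorem (\ref{thm:factors})]
The first statement follows from Lemmas~\ref{lem:OU} and~\ref{lem:criterion}. Suppose that $TT'$ is OU. By the Amalgam Lemma~(\ref{lem:amalgam}), Lemma~\ref{lem:criterion} applies with $G'=G(TT')$, so $T$ is OU. Reversing all strands and switching all crossings preserves the OU property and reverses products. So $T'$ is OU too.
\end{proof}

For the last step we need some notation for a free group with a given basis. The \emph{head} $h(u)$ of a reduced word $u$ of odd length is the prefix that ends with its middle letter. A set $W=W^{-1}$ of such words is \emph{Nielsen} if $h(u)$ is not a prefix of $v$ whenever $u,v\in W$ are distinct. This has two consequences.
\begin{enumerate}
\item[(N1)] In a product $u_1\cdots u_m$ with $u_k\in W$ and $u_{k+1}\neq u_k^{-1}$, no middle letter cancels.
\item[(N2)] Consider the segments $[g,gu]$ of the Cayley tree, with $g\in\langle W\rangle$ and $u\in W$. The middle edge of one of them lies in no other, apart from its own reverse.
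\end{enumerate}
For (N2), two different segments are the first and last in a chain that spells a product as in (N1). By (N1), all vertices of the chain after the initial one lie on the same side of the first middle edge.

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $D$ be a reduced OU diagram that is not equivalent to any $\sigma_{ij}^{\pm1}D_1$, where $D_1$ is an OU diagram with fewer crossings than $D$. If $a(t_k)$ lies in the image of the start morphism $\Omega\to G(D)$, then strand $k$ has no crossings.
\end{lemma}

\begin{proof}
{\it Step 1. The words $w_i^{\pm1}$ form a Nielsen set.}
Suppose that $h(u)$ is a prefix of $v\neq u$. The middle letters of these words are all different, so $u$ and $v$ have different lengths. Exchanging them if necessary, we may assume that $u$ is shorter. Then $u=w_j^{\pm1}$, and $h(u)$ is a prefix of $L_i$ or $R_i$ for some $i\neq j$. The edge $z_j$ is not of the form $\out(c)$. So either $L_jy_{z_j}$ is a prefix of $R_i$, or $R_jy_{z_j}^{-1}$ is a prefix of $L_i$.

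In the first case, strand $i$ runs immediately to the left of strand $j$, over the same strands, until $j$ has made all its over-crossings. It then crosses over $z_j$ positively. Sliding this crossing back to the start by R3 moves gives $D=\sigma_{ij}D_1$, where $D_1$ is OU and has one crossing fewer. (This is one direction of the Division Lemma of~\cite[Section~4]{BDV}.) The second case is the mirror image and gives $\sigma_{ij}^{-1}$. Both are excluded by hypothesis.

\smallskip\noindent{\it Step 2. Strips.}
Let $S$ be a square system whose $X$-graph is a forest. Let $x\in X^\pm$, and let $v$ be a reduced word in $Y^\pm$. We say that the \emph{strip} $(x,v)$ exists if $x$ can be pushed through $v$ using the readings of $S$. This gives $xv=v'x'$, and we say that the strip ends at $x'$. A strip follows a path without backtracking in the $X$-graph. As no corner occurs twice, $v'$ is reduced, and the same squares form the strips $(x^{-1},v')$, $(x',v^{-1})$ and $(x'^{-1},v'^{-1})$.

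We will enlarge $S=S(D)$ by fillings, along with the sets $Q=\{x_{s_i}^{\pm1}\}$ and $W=\{w_i^{\pm1}\}$. Call $(x,u)\in Q\times W$ \emph{done} if its strip exists and gives $xu=u'x'$ with $u'\in W$ and $x'\in Q$. We maintain three properties.
\begin{enumerate}
\item[(a)] $W$ is Nielsen.
\item[(b)] If a strip $(x,v)$ starts and ends in $Q$, then $v\in\langle W\rangle$.
\item[(c)] If $(x,u)\in Q\times W$ and the strip $(x,h(u))$ exists, then $(x,u)$ is done.
\end{enumerate}
At the outset (a) is Step~1, and only empty strips start and end in $Q$. The word of a strip starting in $Q$ is a prefix of some $L_i$ or $R_i$. By (a) it is not a head, so (c) holds vacuously.

\smallskip\noindent{\it Step 3. Adding a strip.}
Suppose that $(x,u)$ is not done. Write $u=pq$, where $p$ is the longest prefix for which the strip $(x,p)$ exists, and let $xp=p'x_0$. By (c), $q$ contains the middle letter of $u$. Fill corners along $q$, to get $xu=u'x'$ with $u'=p'q'$. The letters of $q'$ are new, and the new squares form a path hanging off the old $X$-graph, from $x_0$ to the new leaf $x'$. Add $x'^{\pm1}$ to $Q$ and $u'^{\pm1}$ to $W$. The pairs
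\begin{equation}\label{eq:four}
  (x,u),\qquad(x^{-1},u'),\qquad(x',u^{-1}),\qquad(x'^{-1},u'^{-1})
\end{equation}
are now done. We check the three properties.

(a) The word $u'^{-1}$ begins with a new letter, and $h(u')$ ends with one. So the only possible failure is that $h(v)$ is a prefix of $p'$ for some old $v\in W$. Then the strip $(x^{-1},h(v))$ existed before. By (c), $x^{-1}v=v'x''$ with $v'$ an old element of $W$, and $h(v')$ is a prefix of $p$. By (a), $v'=u$. But $p$ is shorter than $h(u)$, a contradiction.

(b) A new strip with both ends in $Q$ has exactly one end at $x'^{\pm1}$. Reversing it if necessary, assume that it ends there. Say it ends at $x'$. Its word is then $v_0q$, where $v_0$ is the word of an old strip from $Q$ to $x_0$. Continue that old strip by $(x_0,p^{-1})$ and cancel any backtracking. The old property (b) gives $v_0p^{-1}\in\langle W\rangle$, so $v_0q=(v_0p^{-1})u\in\langle W\rangle$. If the strip ends at $x'^{-1}$, use $p',q',u'$ in place of $p,q,u$.

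(c) Suppose that $(\tilde x,v)\in Q\times W$ and that the strip $(\tilde x,h(v))$ exists. If all its squares are old, then $\tilde x$ and $v$ are old and the pair was already done. Otherwise we show that the pair is listed in~\eqref{eq:four}. We assume that $\tilde x$ has the same exponent as $x$. For the opposite exponent, use $x^{-1},p',q',u'$ in place of $x,p,q,u$.

If $\tilde x=x'$, the strip runs back along the new path. So $h(v)$ agrees with $q^{-1}$ for as long as both last. Since $q^{-1}$ begins with $h(u^{-1})$, property (a) gives $v=u^{-1}$.

If $\tilde x$ is old, the strip enters the new path and cannot leave it. So $h(v)=v_0q_0$, where $(\tilde x,v_0)$ is an old strip ending at $x_0$ and $q_0$ is a non-empty prefix of $q$. As in (b), $g=v_0p^{-1}$ lies in $\langle W\rangle$. The segment $[g,gu]$ passes through the middle edge of $[1,v]$, in the same direction. By (N2), $g=1$ and $v=u$. Thus $v_0=p$, and going back from $x_0$ gives $\tilde x=x$.

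\smallskip\noindent{\it Step 4. The limit.}
Repeat Step~3 so that every pair is eventually done, and take unions. Fillings do not change $G(D)$, and by the Squares Lemma all our $Y$-letters belong to a free basis of $A$. Since every pair is done, $\langle W\rangle\langle Q\rangle$ is a split subgroup of $G(D)$. It contains the start colours, and hence the image of $\Omega$.

So the letter $a(t_k)=y_{t_k}$ lies in $\langle W\rangle$, and by (N1) it lies in $W$. Every word added to $W$ has a new middle letter. Hence $y_{t_k}=w_i^{\pm1}$ for some $i$. This means that $o_i=0$ and $z_i=t_k$. So $i=k$, and strand $k$ has no crossings.
\end{proof}

\begin{proof}[Proof of the Units Theorem (\ref{thm:units})]
Clearly (1) implies (2) and (3).

Suppose that $ET=I$. Then $T$ is OU by the Factors Theorem. Write $T=\beta D$, where $\beta$ is a braid and $D$ is an OU diagram with as few crossings as possible. Then $D$ satisfies the hypothesis of the Cancellation Lemma~(\ref{lem:cancel}). As $(E\beta)D=I$, the end colours of $D$ equal the start colours of $E\beta$ in $G(E\beta D)$. By the Amalgam Lemma they lie in $G(E\beta)\cap G(D)=\Omega$. So $D$ has no crossings, and $T=\beta$. It follows that $E=\beta^{-1}$ is a braid too. This shows that (2) implies (1).

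Suppose that (3) holds. The start morphism is an isomorphism by the Extension Lemma, so $T$ is OU by Example~\ref{exa:free} and the Factors Theorem. Write $T=\beta D$ as before. The start and end colours of $\beta$ determine each other, so the start morphism of $D$ is onto as well. Again $D$ has no crossings, and $T=\beta$.
\end{proof}

\section{Assorted Comments}\label{sec:comments}

\subsection{Scope}

\begin{remark}
The left and right actions of $\vPB_n$ on reduced OU diagrams are free~\cite{Ch,BDV}. The same is true on all of $\vT_n$. Indeed, by the Extension Lemma every tangle permutes the set of $n$-tuples of colours in a unipotent group. If $\beta T=T$ or $T\beta=T$, then $\beta$ acts trivially on all these sets. The Approximation Lemma gives $\theta_\beta=\mathrm{id}$, so $\beta=1$.
\end{remark}

\begin{example}
Unipotent groups separate braids, but they would not suffice in the Separation Theorem. Let strand 1 pass over crossings $1,\dots,8$ in that order, the odd ones positive and the even ones negative. Let strand 2 pass under them in the order $1,4,7,2,5,8,3,6$. This OU diagram is reduced, so its tangle is non-trivial. The signs alternate along both strands. So we can colour all the odd crossings like the first crossing of $\sigma_{12}\sigma_{12}^{-1}$, and all the even ones like the second. In a unipotent group these are the only colourings, so the boundary colourings are those of $I$.
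\end{example}

\begin{remark}
The Separation Theorem makes OU tangles easy to compare. The Completeness Theorem does not by itself give an algorithm for comparing general tangles. We have also not treated the questions in~\cite{ABMW} about the units of the welded and homotopy quotients of $\vT_n$.
\end{remark}

\subsection{Prior Art}

Up to a change of variables, the rule~\eqref{eq:rule} is the set-theoretic solution of the Yang--Baxter equation of Weinstein and Xu~\cite{WX} and of Lu, Yan and Zhu~\cite{LYZ}. Kashaev and Reshetikhin~\cite{KR} used such colourings to describe flat connections on the complements of classical tangles. The solution is a version of the Drinfel'd double. A link between doubles and OU tangles is pointed out in~\cite{BDV}, which also suggests using Hopf algebras to attack the conjecture. Complete square systems are the one-vertex complete square complexes of Wise~\cite{Wi} and of Burger and Mozes~\cite{BM}, and the normal form in the Squares Lemma is standard in that theory.

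The word problem for virtual braids was solved in~\cite{GP} and in~\cite{Ch}. We rely on the injectivity of $\Ch$ whenever we pass from OU diagrams back to the group $\vPB_n$. Chterental also showed that the action of virtual braids on $F_{n+1}$ defined by Bardakov and Manturov is not faithful for $n=4$. Our action on $\Omega$ is a faithful substitute.

The Nilpotence Theorem for $n=3$ is due to Bardakov, Mikhailov, Vershinin and Wu~\cite{BMVW}. The case $n\geq4$ is listed as open in~\cite{SW}, both for $\vPB_n$ and for its upper triangular subgroup, which is the flat pure braid group of~\cite{BEER}. The property passes to subgroups, so both are settled here. Step~1 of the Approximation Lemma adapts the Magnus embedding, and the filtration $P_m$ is the one familiar from the work of Kaloujnine and Andreadakis~\cite{An}. The Extension Lemma is an analogue of Stallings' theorem~\cite{St}, as it applies to string links.

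For classical string links, the embedding of braids is due to Artin, and the description of the units is known; see~\cite{Kr} and the references there. Minimal realizations and their simplification along vertical annuli come from Kuperberg's work on virtual links~\cite{Ku}, which was extended to virtual knotoids in~\cite{GK}. The Completeness Theorem is a virtual counterpart of the classical consequence of Waldhausen's work~\cite{W2} that a knot is determined by its peripheral system.

\begin{thebibliography}{BMVW}

\bibitem[An]{An} S.~Andreadakis, \emph{On the automorphisms of free groups and free nilpotent groups}, Proc. London Math. Soc. {\bf 15} (1965) 239--268.

\bibitem[ABMW]{ABMW} B.~Audoux, P.~Bellingeri, J.-B.~Meilhan and E.~Wagner, \emph{On usual, virtual and welded knotted objects up to homotopy}, J. Math. Soc. Japan {\bf 69} (2017) 1079--1097, arXiv:1507.00202.

\bibitem[BDV]{BDV} D.~Bar-Natan, Z.~Dancso and R.~van der Veen, \emph{Over then under tangles}, arXiv:2007.09828.

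\bibitem[BB]{BB} V.~G.~Bardakov and P.~Bellingeri, \emph{Combinatorial properties of virtual braids}, Topology Appl. {\bf 156} (2009) 1071--1082.

\bibitem[BMVW]{BMVW} V.~G.~Bardakov, R.~Mikhailov, V.~V.~Vershinin and J.~Wu, \emph{On the pure virtual braid group $PV_3$}, Comm. Algebra {\bf 44} (2016), arXiv:0906.1743.

\bibitem[BEER]{BEER} L.~Bartholdi, B.~Enriquez, P.~Etingof and E.~Rains, \emph{Groups and Lie algebras corresponding to the Yang--Baxter equations}, arXiv:math/0509661.

\bibitem[BM]{BM} M.~Burger and S.~Mozes, \emph{Lattices in product of trees}, Publ. Math. IH\'ES {\bf 92} (2000) 151--194.

\bibitem[CF]{CF} J.~W.~Cannon and C.~D.~Feustel, \emph{Essential embeddings of annuli and M\"obius bands in 3-manifolds}, Trans. Amer. Math. Soc. {\bf 215} (1976) 219--239.

\bibitem[Ch]{Ch} O.~Chterental, \emph{Virtual braids and virtual curve diagrams}, arXiv:1411.6313.

\bibitem[GP]{GP} E.~Godelle and L.~Paris, \emph{$K(\pi,1)$ and word problems for infinite type Artin--Tits groups, and applications to virtual braid groups}, Math. Z. {\bf 272} (2012) 1339--1364.

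\bibitem[GK]{GK} N.~G\"ug\"umc\"u and H.~Kayaslan, \emph{Virtual knotoids in thickened surfaces}, arXiv:2502.18160.

\bibitem[He]{He} J.~Hempel, \emph{3-Manifolds}, Ann. of Math. Studies {\bf 86}, Princeton University Press, 1976.

\bibitem[Je]{Je} S.~A.~Jennings, \emph{The group ring of a class of infinite nilpotent groups}, Canad. J. Math. {\bf 7} (1955) 169--187.

\bibitem[KR]{KR} R.~Kashaev and N.~Reshetikhin, \emph{Invariants of tangles with flat connections in their complements}, Proc. Sympos. Pure Math. {\bf 73} (2005) 151--172.

\bibitem[Kr]{Kr} D.~A.~Krebes, \emph{Units of the string link monoids}, arXiv:1304.4684.

\bibitem[Ku]{Ku} G.~Kuperberg, \emph{What is a virtual link?}, Algebr. Geom. Topol. {\bf 3} (2003) 587--591.

\bibitem[LYZ]{LYZ} J.-H.~Lu, M.~Yan and Y.-C.~Zhu, \emph{On the set-theoretical Yang--Baxter equation}, Duke Math. J. {\bf 104} (2000) 1--18.

\bibitem[MKS]{MKS} W.~Magnus, A.~Karrass and D.~Solitar, \emph{Combinatorial Group Theory}, Interscience, 1966.

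\bibitem[St]{St} J.~Stallings, \emph{Homology and central series of groups}, J. Algebra {\bf 2} (1965) 170--181.

\bibitem[SW]{SW} A.~I.~Suciu and H.~Wang, \emph{The pure braid groups and their relatives}, arXiv:1602.05291.

\bibitem[W1]{W1} F.~Waldhausen, \emph{Eine Verallgemeinerung des Schleifensatzes}, Topology {\bf 6} (1967) 501--504.

\bibitem[W2]{W2} F.~Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. {\bf 87} (1968) 56--88.

\bibitem[WX]{WX} A.~Weinstein and P.~Xu, \emph{Classical solutions of the quantum Yang--Baxter equation}, Comm. Math. Phys. {\bf 148} (1992) 309--343.

\bibitem[Wi]{Wi} D.~T.~Wise, \emph{Complete square complexes}, Comment. Math. Helv. {\bf 82} (2007) 683--724.

\end{thebibliography}

\end{document}
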